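\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}

\begin{document}
\title[A baker's map for wavelet representations]{A baker's map for wavelet representations of the Baumslag Solitar group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dutkay's theorem, which realizes the wavelet representation of a non-singular quadrature mirror filter on the solenoid and identifies its commutant. The measure on the solenoid is obtained explicitly as an image of Lebesgue measure on a cylinder. Its transformation rule under the shift then comes from one affine substitution.
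\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notations}\label{intro}

Fix an integer $N\geq2$. Classical wavelets in $L^2(\br)$ are built with the unitary operators
$$Tf(x)=f(x-1),\qquad Uf(x)=N^{-1/2}f(x/N).$$
These satisfy $UTU^{-1}=T^N$. Any two unitaries related in this way form a representation of the Baumslag Solitar group
$$BS(1,N)=\langle u,t\,|\,utu^{-1}=t^N\rangle,$$
and scaling equations can be posed in any such representation.

Let $\mu$ be the Haar probability measure on the unit circle $\bt$. A change of variable on each of $N$ equal arcs gives, for Borel $g\geq0$,
\begin{equation}\label{eqhaar}
\int_\bt\frac1N\sum_{w^N=z}g(w)\,d\mu(z)=\int_\bt g\,d\mu.
\end{equation}
For a function $g$ on $\bt$, put $g^{(n)}(z)=g(z)g(z^N)\cdots g(z^{N^{n-1}})$ and $g^{(0)}=1$. A {\em quadrature mirror filter} is a function $m_0\in L^\infty(\bt)$ such that
\begin{equation}\label{eqqmf}
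\frac1N\sum_{w^N=z}|m_0(w)|^2=1\quad\mbox{for a.e. }z\in\bt.
\end{equation}
In terms of the Ruelle operator this reads $R_{m_0}1=1$. The filter is {\em non-singular} if $m_0\neq0$ a.e.

If the spectral measure of $T$ is absolutely continuous, we write $\pi(f)=f(T)$ for $f\in L^\infty(\bt)$. Then $U\pi(f)U^{-1}=\pi(f(z^N))$.

\begin{definition}\label{defwav}
A {\em wavelet representation} associated to $m_0$ (and to the correlation function $h=1$) is such a representation $(H,U,T)$, together with a vector $\varphi$ which is cyclic for the group and satisfies
$$U\varphi=\pi(m_0)\varphi,\qquad\ip{\pi(f)\varphi}{\varphi}=\int_\bt f\,d\mu,\quad(f\in L^\infty(\bt)).$$
\end{definition}

The {\em solenoid} is the compact metrizable space
$$\SN=\{(z_0,z_1,\dots)\,|\,z_n\in\bt,\ z_{n+1}^N=z_n\},$$
and the {\em shift} is the homeomorphism $S(z_0,z_1,\dots)=(z_0^N,z_0,z_1,\dots)$. We also write $z_n$ for the $n$-th coordinate function, so that $z_n\circ S^n=z_0$. A function $f$ on $\bt$ is regarded as the function $f(z_0)$ on $\SN$. Multiplication by $f$ is denoted by $M_f$.

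Jorgensen \cite{Jor01} proved that the wavelet representation exists and is unique. Dutkay \cite[Theorem 4.3]{Dut06} realized it on $L^2(\SN,m)$, where $m$ is the measure of a random walk, and computed its commutant. His proof transports path measures from a symbolic space, computes the Radon--Nikodym derivative of the shift on cylinder functions, and passes through the von Neumann algebra of the translations. Other approaches use projective limits of measures \cite{DJ07} or direct limits of Hilbert spaces \cite[Theorem 6.4]{BLPRR}. The shortest account we know is \cite[Theorem 2.2]{DLS}. It takes the path measures as given, checks that $U$ is isometric by an iterated sum over inverse branches, and refers to \cite{DJ07} for uniqueness and for the commutant. The common pattern is to obtain $m$ from the theorem of Kolmogorov or Riesz, to compute with functions of finitely many coordinates, and then to extend by density.

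Our aim is to remove these three steps. In section \ref{walk} we write $m$ down as an image of Lebesgue measure. One substitution in an integral over $[0,1)$ identifies it with the random walk measure and gives its transformation rule, for all Borel functions at once (proposition \ref{propm}).

In section \ref{wav} we deduce Dutkay's theorem (theorem \ref{thmain}), including existence, uniqueness and the commutant. Nothing is quoted from the papers above. Besides basic integration theory and the functional calculus in definition \ref{defwav}, we need only the Stone--Weierstrass theorem. Section \ref{ex} shows the construction for two filters.

\section{Random walks and a baker's map}\label{walk}

From now on $m_0$ is a non-singular quadrature mirror filter and $W=|m_0|^2/N$. Choose a bounded Borel representative of $m_0$. The points $z$ at which \eqref{eqqmf} fails, or which have an $N$-th root where $m_0$ vanishes, form a null set. Redefine $m_0$ to be $1$ at all $N$-th roots of these points. Then, everywhere on $\bt$,
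$$W>0,\qquad\sum_{w^N=z}W(w)=1.$$

Consider the random walk which moves from $z$ to its root $w$ with probability $W(w)$. Such walks were brought into wavelet theory by Conze and Raugi \cite{CR90} and Gundy \cite{Gun00}; see also \cite{Jor06}. The {\em path measure} $P_z$ is the probability measure on $\SN$ specified by
\begin{equation}\label{eqpath}
P_z(z_n=v)=W^{(n)}(v),\quad(n\geq0,\ v^{N^n}=z).
\end{equation}
There is at most one such measure, since these sets are the cylinders of the fiber $\{z_0=z\}$. The {\em measure associated to $W$} is
$$m=\int_\bt P_z\,d\mu(z).$$
This is the measure of \cite{Dut06}, with roots in place of the digits that label them. A change of $m_0$ on a null set affects \eqref{eqpath} only for a null set of $z$, so it does not affect $m$.

To construct $P_z$, we read the whole walk off a single number $s\in[0,1)$ by repeated subdivision. This is a classical device in probability, familiar also from arithmetic coding. The resulting map resembles the generalized baker's transformations of Bose \cite{Bos89}, although it need not preserve area.

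\begin{definition}\label{defB}
For $z\in\bt$, order the $N$-th roots $w$ of $z$ by their arguments in $[0,2\pi)$, and cut $[0,1)$ into consecutive intervals $I_w=[a_w,a_w+W(w))$. Define the Borel map $B$ of the cylinder $\bt\times[0,1)$ into itself by
$$B(z,s)=\Big(w,\frac{s-a_w}{W(w)}\Big),\quad(w^N=z,\ s\in I_w).$$
Let $\Theta(p)\in\SN$ be the sequence of the first coordinates of $p,Bp,B^2p,\dots$.
\end{definition}

The map $\Theta$ is Borel. Since $S^{-1}$ deletes the first term of a sequence, we have $\Theta=S\circ\Theta\circ B$.

\begin{proposition}\label{propm}
The path measure $P_z$ is the image of Lebesgue measure under $s\mapsto\Theta(z,s)$. Thus $m$ is the image of $d\mu\,ds$ under $\Theta$, and $z_0$ has distribution $\mu$. For every Borel function $F\geq0$ on $\SN$,
\begin{equation}\label{eqshift}
\int_{\SN}F\,dm=\int_{\SN}|m_0|^2\,F\circ S\,dm.
\end{equation}
\end{proposition}

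\begin{proof}
Define $P_z$ to be this image; it is carried by $\{z_0=z\}$. In $\int_0^1F(\Theta(z,s))\,ds$, use $\Theta=S\circ\Theta\circ B$ and substitute $s=a_w+W(w)s'$ on each $I_w$. The result is
\begin{equation}\label{eqstep}
\int F\,dP_z=\sum_{w^N=z}W(w)\int F\circ S\,dP_w.
\end{equation}
Apply \eqref{eqstep} $n$ times, starting with the indicator $F$ of $\{z_n=v\}$. As $F\circ S^n$ is the indicator of $\{z_0=v\}$, only the term ending at $v$ survives, and we get \eqref{eqpath}. Integrating \eqref{eqstep} in $z$ and using \eqref{eqhaar}, we get \eqref{eqshift}.
\end{proof}

The first-step identity \eqref{eqstep} is known. In \cite[Section 2]{DJ14} it is derived, for continuous transfer operators, from Kolmogorov's construction and a density argument.

\section{Wavelet representations on the solenoid}\label{wav}

Given \eqref{eqshift}, the rest consists of short standard arguments. Part (ii) below is the uniqueness of a cyclic representation with given matrix coefficients. Part (iii) is the usual proof that multiplication algebras are maximal abelian, applied directly to trigonometric polynomials.

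\begin{theorem}[Dutkay]\label{thmain}
Let $m_0\in L^\infty(\bt)$ be a non-singular quadrature mirror filter, and let $m$ be the measure associated to $W=|m_0|^2/N$. On $H=L^2(m)$ put
$$U\xi=m_0\,\xi\circ S,\qquad T\xi=z_0\,\xi,\qquad\varphi=1.$$
\begin{enumerate}
\item[(i)] $(H,U,T,\varphi)$ is a wavelet representation associated to $m_0$, with $\pi(f)=M_f$. The measure $m$ is quasi-invariant for $S$, and $U\xi=\sqrt\Delta\,\theta\,\xi\circ S$, where $\Delta=d(m\circ S)/dm=|m_0|^2$ and $\theta=m_0/|m_0|$.
\item[(ii)] Every wavelet representation associated to $m_0$ is equivalent to this one, by a unitary which takes its vector $\varphi$ to $1$.
\item[(iii)] The commutant of the representation is
$$\{M_f\,|\,f\in L^\infty(m),\ f\circ S=f\ m\mbox{-a.e.}\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For the indicator of $S(E)$, equation \eqref{eqshift} says that $m(S(E))=\int_E|m_0|^2\,dm$. So $\Delta=|m_0|^2>0$. As $m_0$ has no zeros, $\xi\mapsto m_0\,\xi\circ S$ is a linear bijection of the space of Borel functions. By \eqref{eqshift} it preserves $\int|\xi|^2\,dm$, so $U$ is unitary. Its definition gives
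\begin{equation}\label{eqcov}
UM_fU^{-1}=M_{f\circ S},\quad(f\in L^\infty(m)).
\end{equation}
In particular $UTU^{-1}=T^N$ and $U^{-n}T^kU^n=M_{z_n^k}$ for $n\geq0$, $k\in\bz$. Since $z_0$ has distribution $\mu$, the spectral measure of $T$ is absolutely continuous, $\pi(f)=M_f$, and $\ip{\pi(f)1}{1}=\int f\,d\mu$. Also $U1=m_0=\pi(m_0)1$.

Let $\mathcal P$ be the span of the functions $z_n^k=U^{-n}T^kU^n1$. It is closed under conjugation and, because $z_n=z_{n+1}^N$, under products. It contains $1$ and separates points. By the Stone--Weierstrass theorem it is dense in $C(\SN)$, hence in $L^2(m)$. So $1$ is cyclic.

(ii) In any wavelet representation, the scaling equation gives $U^n\varphi=\pi(m_0^{(n)})\varphi$ by induction. Hence
$$\ip{U^{-a}T^kU^b\varphi}{\varphi}=\int_\bt z^k\,m_0^{(b)}\,\overline{m_0^{(a)}}\,d\mu,\quad(a,b\geq0,\ k\in\bz).$$
Every group element has the form $u^{-a}t^ku^b$, because $ut^k=t^{Nk}u$ and $t^ku^{-1}=u^{-1}t^{Nk}$. So for two wavelet representations $\rho,\rho'$, the assignment $\rho(\gamma)\varphi\mapsto\rho'(\gamma)\varphi'$, $\gamma\in BS(1,N)$, preserves inner products. By cyclicity it extends to a unitary intertwiner.

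(iii) Let $A$ commute with $U$ and $T$, and put $f=A1$. Then $A$ commutes with each $M_{z_n^k}$, so $Ap=fp$ for $p\in\mathcal P$. With $g=1/(1+|f|)$, the bounded operators $M_gA$ and $M_{gf}$ agree on $\mathcal P$, and therefore on $H$. Thus $A\xi=f\xi$ for all $\xi\in H$. Taking for $\xi$ the indicator of $\{|f|>\|A\|\}$ shows that this set is null, so $f\in L^\infty(m)$. Finally, every $M_f$ commutes with $T$, and by \eqref{eqcov} it commutes with $U$ exactly when $f\circ S=f$ a.e.
\end{proof}

\section{Examples}\label{ex}

We use the coordinate $z=e^{2\pi ix}$, $0\leq x<1$, so that $B$ acts on the unit square.

\subsection{The Haar filter: the representation on $L^2(\br)$}
Let $N=2$ and $m_0(z)=(1+z)/\sqrt2$. The square is cut along the graph of $c(x)=\cos^2(\pi x/2)$, and for $x\neq0$,
$$B(x,s)=\begin{cases}\Big(\dfrac x2,\dfrac{s}{c(x)}\Big),&s<c(x),\\[2ex]
\Big(\dfrac{x+1}2,\dfrac{s-c(x)}{1-c(x)}\Big),&s\geq c(x).\end{cases}$$
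The classical operators on $L^2(\br)$, with $\varphi=\chi_{[0,1)}$, satisfy definition \ref{defwav}. Theorem \ref{thmain} therefore gives a unitary from $L^2(\br)$ onto $L^2(m)$ which takes $\chi_{[0,1)}$ to $1$ and turns translation by $k/2^n$ into multiplication by $z_n^k$.

\subsection{$m_0=1$: the Haar measure on the solenoid}
Here all the intervals have length $1/N$, and $B$ is the ordinary baker's map
$$B(x,s)=\Big(\frac{x+j}N,\,Ns-j\Big),\quad j=\lfloor Ns\rfloor.$$
It preserves area, so every $z_n$ has distribution $\mu$. All non-trivial characters $z_n^k$ of $\SN$ then have integral zero. Hence $m$ is the Haar measure, and $U\xi=\xi\circ S$, as found in \cite{Dut06}.

\end{document}
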